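\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the classification of $\delta$-homogeneous Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary compact connected Lie group $G$ and an arbitrary closed subgroup $H$, we find all $G$-$\delta$-homogeneous Riemannian metrics on $G/H$. This was known for spaces of positive Euler characteristic, spheres and projective spaces. On the way we find all $G$-geodesic orbit metrics on $G/H$, which was known for simple $G$. New $\delta$-homogeneous metrics appear on circle bundles over Hermitian symmetric spaces, on the Berger space $SU(5)/Sp(2)\cdot U(1)$ and on complex Stiefel manifolds. Some of the latter are neither normal homogeneous nor weakly symmetric, which answers a question of Berestovskii, Nikitenko and Nikonorov.

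\vspace{2mm}\noindent
Key words and phrases: $\delta$-homogeneous spaces, generalized normal homogeneous spaces, geodesic orbit spaces, moment cone, weakly symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Normal homogeneous, $\delta$-homogeneous and geodesic orbit (g.o.) manifolds form an increasing chain of classes. The first is given by an explicit construction. The other two are defined by geometric properties, and so they call for a classification. The g.o. manifolds, whose geodesics are orbits of one-parameter isometry groups, go back to O.~Kowalski and L.~Vanhecke \cite{KV}. Following V.N.~Berestovskii and C.~Plaut \cite{BP}, a metric space is called \emph{$G$-$\delta$-homogeneous} if any point $x$ can be sent to any other point by an isometry from $G$ whose displacement is largest at $x$. If $G$ is the full isometry group, the space is called \emph{$\delta$-homogeneous}.

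The Riemannian theory was founded by Berestovskii and Yu.G.~Nikonorov in \cite{BN}. They reduced it to compact manifolds and compact connected groups. For positive Euler characteristic they left two series of candidates for non-normal examples, and they proved that a two-summand metric on $SO(5)/U(2)$ is $\delta$-homogeneous exactly when $x_1\le x_2\le 2x_1$. Together with E.V.~Nikitenko they later settled both series \cite{BNN}. For zero Euler characteristic, the metrics on spheres were classified in \cite{Ber,BN2}. As far as we know, spheres and $\C P^{2n+1}$ have remained the only simply connected indecomposable non-normal examples. Compact g.o. spaces $G/H$ were classified under various assumptions, for instance by H.~Tamaru \cite{Tam} for fibrations over symmetric spaces and in \cite{CNN} for simple $H$. The strongest result of this kind is the recent classification for simple $G$ by H.~Chen, Z.~Chen, Z.~Yan and F.~Zhu \cite{CCYZ}.

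Here we solve both problems with no assumption on the compact connected group $G$, on $H$ or on the Euler characteristic.

Section 2 contains the notation and a table of eight types of pairs of Lie algebras, which account for all non-normal behaviour on the simple factors of $G$.

In Section 3 we show that the cometric of a g.o. space is a quadratic form on the moment cone of $T^*(G/H)$. In Section 4 we prove that the projection of a root is an eigenvector of this form, unless the root comes from a stratum of a very special kind. Such roots are located in Section 5. The ideas behind these sections come from F.~Knop's theory of the little Weyl group \cite{Knop} and from I.~Losev's use of strata and indices to compute it \cite{Los1,Los2}. We prove directly what we need of this theory. A Hamiltonian view of g.o. spaces also appears in \cite{Toth,CCYZ}, and support functions were applied to $\delta$-homogeneity in \cite{BN2}.

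In Section 6 we obtain all $G$-g.o. metrics (Theorem \ref{go}). For simple $G$ the answer agrees with \cite{CCYZ}, which is not used in the proof.

Section 7 contains the main result, Theorem \ref{main}. It singles out the $G$-$\delta$-homogeneous metrics by explicit inequalities.

In Section 8 we list the spaces with simple $G$ and answer Question 2 of \cite{BNN} in the negative.

\section{Preliminaries}

Let $G$ be a compact connected Lie group and $H$ a closed subgroup. Fix an invariant inner product $\la\cdot,\cdot\ra$ on $\g=\fr z\oplus\bigoplus_i\g_i$, where $\fr z$ is the center and the $\g_i$ are simple. Put $\p=\h^\perp$. The components of $\xi\in\g$ are denoted by $\xi_{\fr z}$ and $\xi_i$, its orthogonal projection to a subspace $\fr u$ by $\xi[\fr u]$, and its centralizer by $\g_\xi$. The \emph{cometric} of an invariant metric $\mu=\la\Lambda^{-1}\cdot,\cdot\ra$ is the quadratic form $q(\xi)=\la\Lambda\xi,\xi\ra$ on $\p$.

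\begin{definition}
A quadratic form $q$ on $\p$, not necessarily definite, is a \emph{g.o. form} if for every $\xi\in\p$ there is $y\in\g_\xi$ with $dq_\xi=2\la y,\cdot\ra|_{\p}$.
\end{definition}

\begin{prop}[\cite{KV,BN}]\label{known}
1) The metric $\mu$ is $G$-g.o. if and only if $q$ is a g.o. form.

2) If $\mu$ is $G$-$\delta$-homogeneous, then it is $G$-g.o., and $q$ extends to an $\Ad(G)$-invariant convex function on $\g$.

3) The metric $\mu$ is $G$-$\delta$-homogeneous if for every $\xi\in\p$ there is $y\in\g$ such that $\la y,\xi\ra=q(\xi)$ and $\la\Ad(g)y,\eta\ra\le\sqrt{q(\xi)q(\eta)}$ for all $g\in G$, $\eta\in\p$.
\end{prop}

Item 1) is the criterion for geodesic vectors. In 2) one takes the squared support function of the convex body from \cite[Theorem 8]{BN}. Item 3) says that $y$ is a $\delta$-vector projecting to $\Lambda\xi$, see \cite[Section 6]{BN}.

We assume that $H$ is connected. Nothing is lost: the criteria of \cite{BN} involve only $\h$, and the forms found below are invariant under every subgroup with Lie algebra $\h$. A g.o. form is $\Ad(H)$-invariant, since $\la y,[\h,\xi]\ra=0$.

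\begin{definition}
The ideal $\g_i$ is \emph{special} if it contains an ideal $\fr f_i$ of $\h$ such that $(\g_i,\fr f_i)$ is, up to an automorphism, a pair from the following table. All embeddings are the standard ones, with $spin(7)\subset so(8)$ and $g_2\subset so(7)$.
\end{definition}

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|c|l|}
\hline
&$\g_i$&$\fr f_i$&$\theta_i$&$\psi_i(\xi)$\\ \hline
1&$su(m+n)$, $n>m\ge1$&$su(n)$&$\frac{n-m}{2n}$&\\
2&$so(2n)$, $n\ge5$ odd&$su(n)$&$\frac1n$&\\
3&$e_6$&$so(10)$&$\frac14$&\\
4&$su(2n+1)$, $n\ge2$&$sp(n)$&$\frac1{2n+2}$&$\frac12|\xi[su(2n)\ominus sp(n)]|^2$\\
5&$sp(n+1)$, $n\ge1$&$sp(n)$&&$\frac12|\xi[sp(1)]|^2$\\
6&$so(2n+1)$, $n\ge3$&$su(n)$&&$\frac12|\xi[so(2n)\ominus u(n)]|^2+\frac{\lfloor n/2\rfloor}{n}|\xi[u(1)]|^2$\\
7&$so(N)$, $N=9,10,11$&$spin(7)$&&$\frac{12-N}4|\xi[so(8)\ominus spin(7)]|^2$\\
8&$so(N)$, $N=8,9$&$g_2$&&$\frac{10-N}3|\xi[so(7)\ominus g_2]|^2$\\ \hline
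\end{tabular}
\end{center}

For special $\g_i$, let $\fr n_i$ be the normalizer of $\fr f_i$ in $\g_i$ and put $\fr m_i=\g_i\ominus\fr n_i$. Since $\h$ normalizes $\fr f_i$, we have $\fr m_i\subset\p$.

Let $J$ be the set of indices of the special ideals from rows 1--4. For $i\in J$ the center of $\fr n_i$ is spanned by a unit vector $z_i$. Put
$$
c_i(\xi)=\sqrt{\theta_i}\,\la\xi,z_i\ra,\qquad v(\xi)=\bigl(\xi_{\fr z},(c_i(\xi))_{i\in J}\bigr),\qquad V=v(\p).
$$
Whenever $c_i$ or $\psi_i$ is not defined by the table, it is zero. We shall study the forms
\begin{equation}\label{form}
q(\xi)=\sum_i\kappa_i\bigl(|\xi_i|^2-c_i(\xi)^2\bigr)-\sum_i d_i\psi_i(\xi)+\Phi(v(\xi)),\qquad \xi\in\p,
\end{equation}
where $\kappa_i,d_i\in\R$ and $\Phi$ is a quadratic form on $V$. For the pair $(so(8),g_2)$, the term $d_i\psi_i$ stands for any linear combination of $\psi_i$ and its image under a triality automorphism fixing $g_2$.

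Let $\fr t\subset\g$ be a Cartan subalgebra with Weyl group $W$ and closed chamber $\fr t_+$. Roots are regarded as vectors in $\fr t$. We write $\xi_+$ for the point of $\fr t_+$ conjugate to $\xi$, and we use the standard perturbation formula: for small $t$,
\begin{equation}\label{pert}
\xi+t\eta\ \text{ is conjugate to an element }\ \xi+t\,\eta[\g_\xi]+O(t^2)\ \text{ of }\ \g_\xi .
\end{equation}

\section{General properties of g.o. forms}

Let $\p^{reg}$ be the Zariski open set of $\xi\in\p$ for which $\dim\g_\xi$ and $\dim\h_\xi$ are minimal. Fix $\xi^0\in\p^{reg}$ with principal isotropy group $S\subset H$, and choose $\fr t_+$ containing $\xi^0$. Put
$$
\fr l=\g_{\xi^0},\qquad \fr s=\fr l\cap\h,\qquad \aaa=\fr l\ominus\fr s,\qquad C=\{\xi_+\,|\,\xi\in\p\}.
$$

\begin{prop}\label{cone}
The space $\aaa$ lies in the center $\fr z(\fr l)$ of $\fr l$, and $C$ is a convex cone spanning $\aaa$. Near $\xi^0$ the map $\lambda(\xi)=\xi_+$ is an analytic submersion from $\p$ to $\aaa$.
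\end{prop}

\begin{proof}
The projection of $\p$ to $\fr l$ is $\aaa$. By \eqref{pert} and the minimality of $\dim\fr l$, it lies in $\fr z(\fr l)$.

Near $\xi^0$ the centralizers are conjugate to $\fr l$. So $\lambda$ is analytic with values in $\fr z(\fr l)$, and $\xi=\Ad(g)\lambda(\xi)$ with $g$ continuous in $\xi$. The image of $d\lambda_\xi$ is the orthogonal complement of $\fr z(\fr l)\cap\Ad(g^{-1})\h$ in $\fr z(\fr l)$. It has constant dimension, so it varies continuously. It takes only countably many values, since a torus has countably many closed subgroups. Hence it always equals $\aaa$. Note also that $\xi^0\in\aaa$.

The same computation shows that $\xi\mapsto\xi_+$ has rank $\dim\aaa$ on all of $\p^{reg}$, so the semialgebraic set $C$ has this dimension. Finally, $C$ is the moment set of $T^*(G/H)$, whose moment map is proper. Therefore $C$ is convex \cite{Sj}, and so it lies in $\aaa$.
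\end{proof}

Thus $\fr l$ is the centralizer of $\aaa$. Denote by $\bar\alpha$ the projection of a root $\alpha$ to $\aaa$. Then $\bar\alpha=0$ if and only if $\la\alpha,\xi^0\ra=0$.

\begin{prop}\label{quad}
1) If $q$ is a g.o. form, then there is a quadratic form $\bar q(x)=\la Qx,x\ra$ on $\aaa$ such that $q(\xi)=\bar q(\xi_+)$ near $\xi^0$.

2) If $q$ and $\bar q$ are quadratic forms with $q(\xi)=\bar q(\xi_+)$ on all of $\p$, then $q$ is a g.o. form.
\end{prop}

\begin{proof}
1) The kernel of $d\lambda_\xi$ is $\p\cap\g_\xi^\perp$, and $dq_\xi$ vanishes on it. So $q=\bar q\circ\lambda$ near $\xi^0$ with $\bar q$ analytic. Extend this identity holomorphically.

Let $\fr u\subset\g^\C$ be the sum of the root spaces with $\la\alpha,\xi^0\ra>0$. If $X\in\h^\C\cap(\fr l^\C+\fr u)$, then $\la\xi^0,[X,\bar X]\ra=0$. This expression is a definite form in the $\fr u$-component of $X$. Hence $\h^\C\cap(\fr l^\C+\fr u)=\fr s^\C$. Passing to annihilators, we see that $\p^\C\cap(\fr l^\C+\fr u)$ projects along $\fr u$ onto $\aaa^\C$. Choose a linear section $\sigma$ of this projection with $\sigma(\xi^0)=\xi^0$.

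Invariant polynomials take equal values at $\sigma(x)$ and $x$, and the stabilizer of $\xi^0$ in $W$ fixes $\aaa$ pointwise. So $\lambda(\sigma(x))=x$ for $x$ near $\xi^0$, and $\bar q=q\circ\sigma$ is quadratic.

2) For $\xi=\Ad(g)\xi_+\in\p^{reg}$ take $y=\Ad(g)Q\xi_+$. These vectors are locally bounded, so we can pass to the limit at the remaining points.
\end{proof}

Let $\pi:\p^\C\to\mathcal X=\p^\C/\!/H^\C$ be the categorical quotient. Let $Y\subset\mathcal X\times\aaa^\C$ be the Zariski closure of the set of points $(\pi(\xi),\xi_+)$ with $\xi\in\p$ near $\xi^0$. It is irreducible and dominates $\aaa^\C$. Every $H$-invariant polynomial identity between $\xi$ and $x=\xi_+$ holds on $Y$. In particular, for $(\pi(\xi),x)\in Y$ the semisimple part of $\xi$ is conjugate to $x$, and $q(\xi)=\bar q(x)$ for every g.o. form $q$. The map $Y\to\mathcal X$ is finite and surjective. Since $\mathcal X$ is normal, this map is open in the complex topology.

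\section{Exceptional roots}

For $\xi\in\p$ let $N_\xi=\p\ominus[\h,\xi]$ be the slice. The identity $\la X,[Z,\xi]\ra=\la[\xi,X],Z\ra$ shows that
\begin{equation}\label{slice}
\text{the projection to $\p$ embeds $\g_\xi/\h_\xi$ equivariantly into $N_\xi$.}
\end{equation}

\begin{definition}\label{exc}
A root $\alpha$ with $\bar\alpha\ne0$ is \emph{exceptional} if there are $\xi\in\p$, $x\in\aaa$ and $g\in G$ with $(\pi(\xi),x)\in Y$, $\la\alpha,x\ra=0$, $\Ad(g)x=\xi$, such that the following holds. Let $\fr k$ be the image under $\Ad(g)$ of the simple ideal of $\g_x$ having $\alpha$ as a root. Then

(i) $\fr k\subset\h$, and $\fr k$ is isomorphic to $su(k)$ or $sp(k)$;

(ii) the $\fr k$-module $N_\xi$ is the sum of the standard module $\C^k$ or $\mathbb H^k$ and a trivial module;

(iii) if $\fr k\cong su(k)$ with $k\ge3$, then the root space of $\alpha$ generates an $\fr l$-submodule of $\g^\C$ of dimension $k-1$.
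\end{definition}

\begin{prop}\label{key}
If a root $\alpha$ is not exceptional, then $Q\bar\alpha\in\R\bar\alpha$ for every g.o. form.
\end{prop}

\begin{proof}
Let $\bar\alpha\neq0$. The function $\la\alpha,x\ra$ on $Y$ is not identically zero and vanishes at $(\pi(0),0)$. Let $\widetilde D$ be an irreducible component of its zero set. Its image $D$ is a hypersurface in $\mathcal X$.

We use the Kempf--Ness theorem and Luna's slice theorem, see \cite{PV} and \cite[\S5]{Sch}. Every point of $\mathcal X$ has the form $\pi(\xi'+\sqrt{-1}\xi'')$, where the orbit is closed, $\xi''\in N_{\xi'}$, and the stabilizer is the complexification of $K=H_{\xi'}\cap H_{\xi''}$. This $K$ is the isotropy group of the real point $\xi'+t\xi''$ for small $t\neq0$. There are finitely many conjugacy classes of such groups, and the Zariski closure of $\pi(\p^K)$ has the dimension of the stratum of type $K$ in $\p/H$. So one of the following two cases occurs.

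\smallskip
{\bf Case 1).} \emph{$D$ contains a point $\pi(\xi)$ with closed orbit and stabilizer $S^\C$.}

In this case all Lie algebras are complexified. Let $\g'$ be the centralizer of $\fr s$ in $\fr s^\perp$, and put $\p'=\p\cap\g'$. Then $\g'$ is reductive with Cartan subalgebra $\aaa$. Denote by $W'$ its Weyl group and by $\chi':\g'\to\aaa/W'$ its quotient map.

The slice representation at $\xi$ is trivial, as it is at $\xi^0$. So $\pi$ is a submersion on a small ball $\Omega\subset\p'$ around $\xi$, and $\h_\eta=\fr s$ for $\eta\in\Omega$. The argument for \eqref{slice} shows that $\fr s$ acts trivially on $\g_\eta/\fr s$. Thus $\g_\eta\subset\fr s+\g'$.

The annihilator of $[\g',\eta]+\p'$ in $\g'$ is $\g'\cap\h_\eta=0$. So the action map $G'\times\Omega\to\g'$ of the adjoint group $G'$ is a submersion. The non-regular elements of $\g'$ have codimension three, and $\chi'$ is a submersion at the regular ones \cite{Ko63}. Moving $\xi$ along the hypersurface $\Omega\cap\pi^{-1}(D)$ and shrinking $\Omega$, we may assume that $\chi'|_\Omega$ is a submersion. Then
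$$
Y'=\{(\eta,x')\in\Omega\times\aaa\,|\,\chi'(\eta)=\chi'(x')\}
$$
is a $W'$-invariant manifold of dimension $\dim\Omega$, and $Y'\to\aaa$ is a submersion.

Choose $x$ with $(\pi(\xi),x)\in\widetilde D$. The preimage $Y_\Omega$ of $Y$ in $\Omega\times\aaa$ has pure dimension $\dim\Omega$. It lies in the union of the sets $(1\times w^{-1})Y'$, where $w\in W$ and $w\aaa=\aaa$, since its points with generic $x'$ do. Hence, for one such $w$, the germ of $Y_\Omega$ at $(\xi,x)$ contains the nonempty germ of $(1\times w^{-1})Y'$.

Since $\g_\xi\subset\fr s+\g'$, the operator $\ad\xi$ is invertible on $(\fr s+\g')^\perp$, and so is $\ad(wx)$. Therefore $w\alpha$ is a root of $\fr s+\g'$. It does not vanish on $\aaa$, so it is a root of $\g'$. Thus $\alpha\in\aaa$, and the germ of $(1\times w^{-1})Y'$ is invariant under the reflection in $\alpha$. On this germ $q(\eta)=\bar q(x')$. So $\bar q$ is invariant under the reflection, and $Q\alpha\in\R\alpha$.

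\smallskip
{\bf Case 2).} \emph{$D$ is the Zariski closure of $\pi(\p^K)$ for a stratum of codimension one.}

Consider the points $\xi\in\p^K$ with $H_\xi=K$ and with the least $\dim\g_\xi$. There are an open set $O$ of such points and $w\in W$ such that $(\pi(\xi),x)\in\widetilde D$ for $\xi\in O$ and $x=w\xi_+$. We have $N_\xi=N_\xi^K\oplus N_1$, and $K$ is transitive on the unit sphere of $N_1$. By \eqref{slice},
$$
\g_\xi=\h_\xi\oplus\aaa_1\oplus\fr r,
$$
where $K$ acts trivially on $\aaa_1$, and either $\fr r\cong N_1$ or $\fr r=0$. The space $\aaa_1$ is the projection of $\p^K$ to $\g_\xi$. So it is central in $\g_\xi$ by \eqref{pert}, and the map $\xi\mapsto x$ has rank $\dim\aaa_1$ on $O$.

Since $Y\to\mathcal X$ is open, for each $\eta\in N_\xi$ there are $x_t\in\aaa$ with $(\pi(\xi+t\eta),x_t)\in Y$ and $x_t\to x$ as $t\to+0$. We pass to sequences of $t$ when necessary. Call $\eta$ generic if $\xi+t\eta\in\p^{reg}$ for small $t\ne0$.

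\emph{Suppose that $\fr r\cong N_1$.} Put $d=\dim N_1$. Let $\eta$ be generic, and let $X\neq0$ be its projection to $\fr r$. The space $[\h_\xi,X]$ has dimension $d-1$ and is orthogonal to $\h_\xi$. So the skew operator $\ad X$ on $\g_\xi$ has rank at least $2(d-1)$. By \eqref{pert},
$$
\dim\aaa=\dim\g_{\xi+t\eta}-\dim\h_{\xi+t\eta}\le\bigl(\dim\g_\xi-2(d-1)\bigr)-\bigl(\dim\h_\xi-(d-1)\bigr)=\dim\aaa_1+1.
$$
Hence the points $x$ fill an open subset of the hyperplane $\aaa\cap\alpha^\perp$. Their centralizers are locally constant, so this hyperplane lies in the center of $\g_x$.

Now take $0\neq\eta\in N_1$. Its projection to $\g_\xi$ is a nonzero vector of $\fr r$. This vector lies in $[\g_\xi,\g_\xi]$, because $K$ fixes the center of $\g_\xi$. By \eqref{pert}, $x_t=x+tu+O(t^2)$ with $0\ne u\in\aaa\cap[\g_x,\g_x]$. So $u$ is proportional to $\bar\alpha$. The covector $dq_\xi$ is $K$-invariant, whence $0=dq_\xi(\eta)=2\la Qx,u\ra$. Thus $Q\bar\alpha$ is orthogonal to the hyperplane, that is, $Q\bar\alpha\in\R\bar\alpha$.

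\emph{Suppose that $\fr r=0$.} We show that $\alpha$ is exceptional. We have $[\g_\xi,\g_\xi]\subset\h$, so the ideal $\fr k$ from Definition \ref{exc} lies in $\h$.

The subspace $[\h,\xi]$ is isotropic for the Kirillov form on $[\g,\xi]$. Its reduction is $N_\xi\cap\g_\xi^\perp$, which is the sum of $N_1$ and a trivial module. So $N_1$ has a $K$-invariant symplectic form. By the classification of transitive actions on spheres \cite[7.13]{Bes}, the identity component of $K$ acts on $N_1$ as $SU(k)$, $U(k)$, $Sp(k)$ or $Sp(k)\cdot U(1)$.

Take a generic $\eta$ and $g_t\in G$ with $\Ad(g_t)x_t=\xi+t\eta$. Then $\Ad(g_t)\fr l=\g_{\xi+t\eta}$ contains the stabilizer $\fr k_\eta$. In the limit we get $g$ with $\Ad(g)x=\xi$ and $\Ad(g)\fr l\supset\fr k_\eta$. If $\fr k$ acted trivially on $N_1$, then $\alpha$ would be a root of $\fr l$, contrary to $\bar\alpha\ne0$. This gives (i) and (ii). If $\fr k\cong su(k)$ with $k\geq 3$, then the proper Levi subalgebra $\fr k\cap\Ad(g)\fr l$ of $\fr k$ contains $\fr k_\eta\cong su(k-1)$. So it is $u(k-1)$, which gives (iii).
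\end{proof}

\section{Calculations with roots}

Denote by $h^\vee$ the dual Coxeter number. For classical $\g_i$ we write matrices in the block form
$$
\xi_i=\begin{pmatrix}A&B\\-B^*&A'\end{pmatrix},
$$
where the ideal of $\h$ under consideration lies in the upper left block. Eigenvalues are always divided by $\sqrt{-1}$.

\begin{lemma}\label{list}
Let $\alpha$ be an exceptional root of $\g_i$. Then $\fr k$ contains long roots and lies in a simple ideal $\fr f\subset\g_i$ of $\h$, and
\begin{equation}\label{index}
h^\vee(\fr k)=2h^\vee(\fr f)-h^\vee(\g_i)+1 .
\end{equation}
One of the following holds:
\begin{itemize}
\item the pair $(\g_i,\fr f)$ is in the table;
\item it is $(sp(m+n),sp(n))$ with $2\le m\le n$, or $(e_6,so(9))$;
\item $\g_i$ is $f_4$ or $g_2$, and $\alpha$ is long.
\end{itemize}
For classical $\g_i$, the ideal $\fr k$ belongs to an eigenspace $U$ of $\xi_i$, and $U$ is contained in an eigenspace of $A$ with the same eigenvalue. For orthogonal $\g_i$ this eigenvalue is not zero.
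\end{lemma}

\begin{proof}
Modulo trivial $\fr k$-modules we have $[\h,\xi]\cong\h\ominus\fr k$. Hence
\begin{equation}\label{parity}
\g\ominus\fr k\cong2(\h\ominus\fr k)\oplus N_\xi .
\end{equation}
In particular, the standard real module has odd multiplicity in $\g\ominus\fr k$.

If $\fr k=su(k)$ consists of short roots, this multiplicity is $2(l-k)$ in $sp(l)$, four for $su(2)\subset f_4$, and zero in the remaining cases. So $\fr k$ contains long roots and has Dynkin index one in $\g_i$. By additivity of the index, $\fr k$ lies in one simple ideal $\fr f\subset\g_i$ of $\h$, also of index one. Here $\fr f\neq\g_i$, because $\bar\alpha\neq 0$. Comparing the indices of the two sides of \eqref{parity} gives \eqref{index}.

Let $\g_i=so(N)$. If $\fr k$ were an ideal of $so(\ker\xi_i)$, the multiplicity of the standard module would be even, since $\ker\xi_i$ has even codimension. So $\fr k=su(U)$ for an eigenspace $U$ with nonzero eigenvalue. In every classical case $U=\fr kU$ lies in the space of the first block, which proves the assertion about $A$.

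By \eqref{index}, $h^\vee(\g_i)<2h^\vee(\fr f)$. The simple subalgebras of index one with this property are listed in \cite[Section 3]{Los1}. Besides the pairs in the first two items of the lemma, they are:

a) $so(7),so(8),so(9)\subset f_4$ and $su(3)\subset g_2$;

b) $so(n)\subset so(N)$ and $g_2\subset so(7)$;

c) $sp(n)\subset su(2n)$, $su(2n)\subset so(4n)$, $f_4\subset e_6$, $e_6\subset e_7$, $so(12)\subset e_7$, $e_7\subset e_8$.

In a), a short $\alpha$ would require $\fr k=sp(2)$ or $sp(3)$ in $f_4$. By \eqref{index} this means $sp(3)\subset so(8)$, which is impossible. In b), the first pair has $A=0$, and the second would need $su(4)\subset g_2$.

In c), $\g_i$ is simply laced, and \eqref{index} gives $\fr k=su(k)$ with $k=3$ or $7$. The normalizer $\fr n$ of $\fr f$ is a symmetric subalgebra with reduced restricted root system. Let $X$ be the component of $\xi$ in $\fr m=\g_i\ominus\fr n$. Then $\fr f_\xi=\fr f_X$, so $\fr k$ is an ideal of $\fr n_X$. The $\fr k$-modules $N_\xi$ and $\fr m\ominus[\fr n,X]$ agree up to trivial summands. The second is the isotropy module of the symmetric pair $((\g_i)_X,\fr n_X)$. By (ii), this pair has a factor of rank one whose isotropy algebra contains the ideal $su(k)$ acting on $\C^k$. This factor is $\C P^k$, whose restricted root system is not reduced. We get a contradiction.
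\end{proof}

Two different ideals of $\h$ from the above list can lie in the same $\g_i$ only for $sp(n)\oplus sp(n)\subset sp(2n)$ \cite[Section 3]{Los1}. In that case the argument below gives the same conclusion for both, and we fix either one.

In rows 1--3 the pair $(\g_i,\fr n_i)$ is Hermitian symmetric of non-tube type. We recall the standard facts \cite{Moore}. Let $z\in\R z_i$ define the complex structure. Let $h_1,\dots,h_r$ be the halves of the coroots of Harish-Chandra's strongly orthogonal roots, and put $z'=z-\sum h_j$. Then $z'\perp h_j$ and $|z'|^2=\theta_i|z|^2$. An element $sz+X$, where $X\in\fr m_i$ has singular values $\sigma_j$, is conjugate to
\begin{equation}\label{herm}
x(u,s)=\sum u_jh_j+sz',\qquad u_j=(s^2+\sigma_j^2)^{1/2}.
\end{equation}
The roots take the values $0$, $\pm u_j$, $(\pm u_j\pm u_l)/2$ and $(\pm u_j\pm s)/2$ on $x(u,s)$. So the cone $u_1\ge\dots\ge u_r\ge|s|$ lies in a closed chamber, which we identify with that of $\g_i$.

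\begin{prop}\label{blocks}
For every $i$ there is a subspace $\fr b_i\subset\fr t\cap\g_i$ that contains the projection of $\aaa$ and has the following properties.

1) It is an orthogonal sum of subspaces $\fr b_\nu$, called blocks, and, for $i\in J$, of a line $\R\zeta_i$ with $|\zeta_i|=1$ and $\la\xi_+,\zeta_i\ra=c_i(\xi)$.

2) Each block is spanned by an irreducible root system consisting of projections to $\fr b_i$ of non-exceptional roots.

3) For $(so(8),g_2)$ there are three blocks, permuted by triality. For the other pairs of rows 4--8 there are two blocks. In all these cases $|\xi_+[\fr b_\nu]|^2=\psi_i(\xi)$ for the second block. In the remaining cases there is one block.
\end{prop}

\begin{proof}
In the classical cases $x_1,x_2,\dots$ are the usual coordinates on $\fr t\cap\g_i$. We obtain identities for $x=\xi_+$ from Cauchy's interlacing inequalities. They persist on $Y$, and so they hold at the point $x$ of Definition \ref{exc}. The type of $\fr k$ is found from \eqref{index}.

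\emph{Row 1.} Here $A$ is scalar, with eigenvalue $a$. So $x_{m+1}=\dots=x_n=a$, and the equalities among these middle coordinates define $\fr b_i$. For an exceptional $\alpha$ we have $\fr k=su(n-m+1)$. By Lemma \ref{list}, exactly $n-m+1$ coordinates of $x$ equal $a$, and $\alpha$ involves two of them. So the roots involving only the $2m$ outer coordinates are not exceptional. They span the block, and $\zeta_i=z'/|z'|$.

\emph{Rows 2 and 3.} Let $\fr b_i$ be spanned by the $h_j$ and $\zeta_i=z'/|z'|$. It is the center of $\fr l\cap\g_i$. Roots with the values $u_j$, $(u_j\pm u_l)/2$ and $(u_j\pm s)/2$ generate $\fr l$-modules of dimensions $1,4,2$ in row 2 and $1,6,4$ in row 3. Since $\fr k=su(3)$ and $\fr k=su(5)$ respectively, condition (iii) shows that the first two kinds are not exceptional. Their projections form a system $C_r$.

\emph{Rows 4 and 6.} The eigenvalues of $A$ (in row 6, the non-negative ones) come in equal pairs $\tau_1\ge\tau_2\ge\dots$. In row 6 with odd $n$ there is one more, smallest, eigenvalue. Hence $x_{2j}=\tau_j$. On $Y$ the numbers $x_{2j}$ coincide with the $\tau_j$ up to order, and up to sign in row 6.

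For an exceptional $\alpha$ we have $\fr k=su(2)$ and $\dim U=2$. So the eigenvalue on $U$ is some $\tau_j$, up to sign in row 6. It is so for only one $j$, since otherwise interlacing gives $\dim U\ge3$. Thus $\alpha$ involves one odd and one even coordinate. The odd and the even coordinates therefore give two blocks, of types $A_n$ and $A_{n-1}$ in row 4 and of type $B$ in row 6. The second is the even one. The form $\psi_i$ is $\sum(\tau_j-\frac1n\sum\tau_l)^2$ in row 4 and $\sum\tau_j^2$ in row 6. In row 4 the vector $\zeta_i$ is constant on the odd and on the even coordinates.

\emph{The pairs $(sp(m+n),sp(n))$, $1\le m\le n$.} Here $A=0$, so $x_j=0$ for $j>2m$. This defines $\fr b_i$. We have $\fr k=sp(n-m+1)$, so only one of $x_1,\dots,x_{2m}$ vanishes. Hence the roots $\pm e_j\pm e_l$ with $j<l\le2m$ are not exceptional. For $m\ge2$ they form an irreducible system. For $m=1$, which is row 5, they give the blocks $\R(e_1+e_2)$ and $\R(e_1-e_2)$, and $(x_1-x_2)^2=|A'|^2$.

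\emph{Rows 7 and 8.} Put $(p,m)=(4,N-8)$ in row 7 and $(p,m)=(3,N-7)$ in row 8. The matrix $A$ has eigenvalues $\pm\tau$, each of multiplicity $p$, and in row 8 also a zero. So $x_{m+1}=\dots=x_p=\tau$, and the equalities among these middle coordinates define $\fr b_i$. We have $\fr k=su(p-m+1)$, so an exceptional root involves one middle and one outer coordinate.

The second block is the line of the middle coordinates, and $\psi_i=(p-m)\tau^2$. The outer coordinates carry a system $B_1$, $D_3$, $B_4$ in row 7 and $D_2$, $B_3$ in row 8. Only $D_2$ is reducible. In that case the three blocks are spanned by $e_1-e_4$, $e_2+e_3$ and $e_1+e_4$, and triality permutes them.

\emph{The pair $(e_6,so(9))$.} The generic stabilizer of $\fr f$ on $\fr f^\perp$ is $su(2)$ \cite[Section 1]{Los1}, and the normalizer of $\fr f$ is $\fr f\oplus\R$. So $\fr l\cap\g_i$ has one pair of roots $\pm\beta$. Since $\fr k=su(3)$, condition (iii) shows that the roots orthogonal to $\beta$ are not exceptional. They form a system $A_5$ spanning $\fr b_i=\beta^\perp$.

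In all other cases take $\fr b_i=\fr t\cap\g_i$. By Lemma \ref{list}, either no root of $\g_i$ is exceptional, or $\g_i$ is $f_4$ or $g_2$ and we can use the irreducible system of short roots.
\end{proof}

\section{On geodesic orbit metrics}

Let $P_\nu$ be the orthogonal projection to the block $\fr b_\nu$, and put $\aaa_\nu=\pr_{\aaa}\fr b_\nu$. Let $P_0$ be the projection to $\fr z\oplus\bigoplus_{i\in J}\R\zeta_i$. We identify $v(\xi)$ with $P_0\xi_+$, so that $V=P_0\aaa$.

\begin{lemma}\label{scalar}
For every g.o. form, $Q$ acts on each $\aaa_\nu$ as a scalar $\kappa_\nu$.
\end{lemma}

\begin{proof}
Choose simple roots $\beta_j$ of the system spanning $\fr b_\nu$ with $\la\beta_j,\xi^0\ra\ge0$. Let $\beta=\sum n_j\beta_j$ be the highest root, so that all $n_j>0$. By Proposition \ref{key}, the projections $\bar\beta$ and $\bar\beta_j$ to $\aaa$ lie in eigenspaces of $Q$. Moreover, $\la\bar\beta_j,\xi^0\ra>0$ whenever $\bar\beta_j\ne0$. If two nonzero $\bar\beta_j$ had different eigenvalues, then $\bar\beta$ would have nonzero components in two eigenspaces, which is impossible.
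\end{proof}

\begin{theorem}\label{go}
Let $G$ be a compact connected Lie group and $H$ a closed subgroup. An invariant Riemannian metric on $G/H$ is $G$-g.o. if and only if its cometric has the form \eqref{form}.
\end{theorem}

\begin{proof}
Let $q$ be a g.o. form and $x,x'\in\aaa$. We have $x'=\pr_{\aaa}P_0x'+\sum\pr_{\aaa}P_\nu x'$. By Lemma \ref{scalar},
$$
\la Qx,x'\ra-\sum\kappa_\nu\la P_\nu x,P_\nu x'\ra=\la Qx,\pr_{\aaa}P_0x'\ra .
$$
This symmetric form vanishes when $P_0x'=0$. Therefore
\begin{equation}\label{qbar}
\bar q(x)=\sum\kappa_\nu|P_\nu x|^2+\Phi(P_0x)
\end{equation}
for a quadratic form $\Phi$ on $V$. By Proposition \ref{blocks}, $\bar q(\xi_+)$ is the polynomial \eqref{form}, where $\kappa_i$ and $\kappa_i-d_i$ are the coefficients of the first and the second block. It equals $q$ near $\xi^0$, hence everywhere.

Conversely, every form \eqref{form} equals $\bar q(\xi_+)$ with $\bar q$ as in \eqref{qbar}. It is a g.o. form by Proposition \ref{quad}.
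\end{proof}

\section{On $\delta$-homogeneous metrics}

\begin{prop}\label{crit}
A metric with cometric $q(\xi)=\bar q(\xi_+)$ is $G$-$\delta$-homogeneous if and only if $\bar q\ge0$ on $\aaa$ and for every $x\in C$ there is $y\in\fr t_+$ with $\pr_{\aaa}y=Qx$.
\end{prop}

\begin{proof}
Let $F$ be an invariant convex extension of $q$. It equals $\bar q$ on $C$, which has interior points in $\aaa$. So $\bar q$ is convex, and hence $\bar q\ge0$.

Let $x$ be an interior point of $C$ and $2y$ a subgradient of $F|_{\fr t}$ at $x$. Then $\pr_{\aaa}y=Qx$. Since $F(wx)=F(x)$, we have $\la y,wx\ra\le\la y,x\ra$ for all $w\in W$. So $x$ and $y$ lie in a common closed chamber. Applying an element of $W$ that fixes $x$, we get a subgradient in $\fr t_+$. Subgradients are locally bounded, so the other points of $C$ are treated by passing to the limit.

Conversely, let $\xi=\Ad(g_0)x\in\p$ with $x\in C$, and take the corresponding $y$. For $g\in G$ and $\eta\in\p$,
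$$
\la\Ad(g)y,\eta\ra\le\la y,\eta_+\ra=\la Qx,\eta_+\ra\le\sqrt{q(\xi)q(\eta)},
$$
with equality for $g=g_0$ and $\eta=\xi$. So $\Ad(g_0)y$ satisfies item 3) of Proposition \ref{known}.
\end{proof}

Let $J_0\subset J$ consist of the indices from rows 2 and 3, and of those from row 1 for which the complementary subalgebra $su(m)$ lies in $\h$. The last condition is automatic for $m=1$. Put $V_0=v(\p\cap[\g,\g])$. For $v,v'\in V$ we denote their $i$-th coordinates by $c_i,c_i'$, and $\Phi(v,v')$ is the polarization of $\Phi$.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and $H$ a closed subgroup. An invariant Riemannian metric on $G/H$ is $G$-$\delta$-homogeneous if and only if its cometric can be written in the form \eqref{form} so that the following conditions hold.

{\rm(A)} All $\kappa_i\ge0$, and $\Phi\ge0$ on $V$.

{\rm(B)} $0\le d_i\le\kappa_i$ for the pairs $(sp(n+1),sp(n))$ and $(so(9),spin(7))$, and also for $(su(5),sp(2))$ if $c_i$ vanishes on $V_0$. In all other cases $d_i=0$.

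{\rm(C)} For all $v\in V$ and $v'\in V_0$,
$$
\Bigl|\Phi(v,v')-\sum_{i\in J\setminus J_0}\kappa_ic_ic_i'\Bigr|\le\sum_{i\in J_0}\kappa_i|c_ic_i'| .
$$
\end{theorem}

\begin{proof}
We apply Proposition \ref{crit}. For $y\in\fr t$ we write $t_i=\la y,\zeta_i\ra$.

\smallskip
{\bf Sufficiency.} By (A) and (B), the form \eqref{qbar} is non-negative. Fix $x\in C$ and put $v=P_0x$. By (C) and the separation theorem, there are numbers $t_i$ with
\begin{equation}\label{ti}
t_i=\kappa_ic_i\quad(i\in J\setminus J_0),\qquad |t_i|\le\kappa_i|c_i|\quad(i\in J_0),
\end{equation}
such that $\Phi(v,v')=\sum t_ic_i'$ for all $v'\in V_0$. Define the component of $y$ in $\g_i$ as follows.
\begin{itemize}
\item For $i\in J_0$ take $\kappa_i\sum u_jh_j+t_i\zeta_i$, in the notation \eqref{herm}. It is dominant because $u_r\ge|s|$.
\item For $(sp(n+1),sp(n))$ and $(so(9),spin(7))$ take $\sum\kappa_\nu P_\nu x$ over the two blocks. It is dominant by (B).
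\item For $(su(5),sp(2))$ with $d_i>0$ take the traceless part of the dominant vector
$$(\kappa_i-d_i)(x_1,\dots,x_5)+d_i(x_1-x_3,0,0,0,x_5-x_3).$$
This changes $t_i$, which does not matter, since $c_i=0$ on $V_0$.
\item In all other cases take $\kappa_i\,x[\g_i]$.
\end{itemize}
In every case $P_\nu y=\kappa_\nu P_\nu x$. The functional $v'\mapsto\Phi(v,v')-\sum t_ic_i'$ vanishes on $V_0$. So it is the inner product with a vector of $\fr z$, which we take as the central component of $y$. Then $y\in\fr t_+$ and $\pr_{\aaa}y=Qx$.

\smallskip
{\bf Necessity.} The metric is $G$-g.o., so we have \eqref{qbar}, where $\kappa_\nu\ge0$ is the eigenvalue of $Q$ on $\aaa_\nu$. If $\aaa_\nu=0$, we choose any $\kappa_\nu\geq 0$. For $x\in C$ we denote by $y$ a vector given by Proposition \ref{crit}. If $\fr b_\nu\subset\aaa$, then $P_\nu y=\kappa_\nu P_\nu x$. For special $\g_i$ put $C_i=\{X_+\,|\,X\in\fr m_i\}\subset C$.

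\smallskip
{\bf Step 1.} \emph{Every block of a special ideal, except the second block in row 5, satisfies $P_\nu\aaa\subset\aaa$. If moreover $i\notin J_0$, then $\fr b_\nu\subset\aaa$.}

For $i\in J_0$ the cone $C_i$ spans the space of the $h_j$, which is $P_\nu\aaa$. In row 5 it contains $e_1+e_2$.

In rows 4 and 6 the numbers $\tau_j$ and the column $B$ can be chosen freely, and every interlacing spectrum is attained for a suitable $B$. So in row 6 the cone $C_i$ is the whole chamber. In row 4 every dominant vector is conjugate to an element of $\fr f_i^\perp$, and $C_i$ is the section of the chamber by $\zeta_i^\perp$.

In rows 7 and 8, matrices with $A=0$ show that $e_1,\dots,e_m\in\aaa$, and $B=0$ gives $e_1+\dots+e_p\in C_i$. Let $m\ge2$. Take $\tau=1$, a unit vector $b$ in the image of $A$, and $B$ with the two nonzero columns $\sqrt2\,b$ and $\sqrt2\,Ab$. This gives $(2,1,\dots,1,\pm1)\in C_i$. These vectors span $\fr b_i$ in all cases except $(so(8),g_2)$, where we use the images of $e_1$ under triality.

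It remains to treat row 1 with $su(m)\not\subset\h$. The subalgebra $\h+\fr z+\sum_{j\in J}\R z_j$ has its commutator in $\h$, so it does not contain $su(m)$. Its orthogonal complement is $\p\cap\ker v$. Hence there is $\eta\in\p$ with $v(\eta)=0$ whose block $A'$ is traceless and nonzero. We can take one $\eta$ for all such $i$, with $B=0$ in each of them.

Let $X\in\fr m_i$ have $m$ distinct nonzero singular values. The right derivative of $(X+t\eta)_+$ at $t=0$ lies in $\aaa$. Its components outside $\g_i$ do not depend on $X$. Its component in $\g_i$ is $\frac12(\delta_1,\dots,\delta_m,0,\dots,0,\delta_m,\dots,\delta_1)$, where $\sqrt{-1}\,\delta$ is the diagonal of $A'$ in the basis of singular vectors of $X$. This basis is arbitrary. So differences of the derivatives span all such vectors with $\sum\delta_j=0$. Together with $C_i$ they span the block.

\smallskip
{\bf Step 2.} \emph{Any two spaces $\aaa_\nu$ coincide or are orthogonal, and $V\subset\aaa$.}

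The function $|P_\nu\xi_+|^2$ is a g.o. form. Its operator $\pr_{\aaa}P_\nu$ has image $\aaa_\nu$, and by Lemma \ref{scalar} it is scalar on each $\aaa_{\nu'}$. This gives the first assertion. For the blocks of Step 1, $\aaa_\nu=P_\nu\aaa\subset\fr b_\nu$. So these $\aaa_\nu$ are orthogonal to all the others and are killed by $P_0$.

For any other block, $|P_\nu\xi_+|^2$ is a multiple of $|\xi[\fr u]|^2$, where $\fr u$ is $\g_i$ or $sp(1)$. The rank of this form on $\p$ is the codimension of the subalgebra $\fr u\cap\h$ in the compact simple algebra $\fr u$. So the rank is not one. Let $\ell$ be a linear form on $V$. Then $\ell(v(\xi))^2$ is a g.o. form, and its operator has rank at most one and is scalar on $\aaa_\nu$. If the scalar were nonzero, $\aaa_\nu$ would be the image of this operator. Then $|P_\nu\xi_+|^2$ would be a nonzero multiple of $\ell(v(\xi))^2$, which has rank one. Hence $P_0$ kills all $\aaa_\nu$.

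The orthogonal complement of $\sum\aaa_\nu$ in $\aaa$ is killed by all $P_\nu$, so it equals $V$. Thus $\Phi=\bar q|_V\ge0$, which gives (A). Also
\begin{equation}\label{phi}
\Phi(P_0x,v')=\la y,v'\ra=\sum t_ic_i'\qquad\text{for all }x\in C,\ v'\in V_0 .
\end{equation}

\smallskip
{\bf Step 3.} \emph{Condition} (B). Below, coordinates refer to the ideal $\g_i$, and $\kappa=\kappa_i$, $d=d_i$. We already know that $d\le\kappa$ when there are two blocks.

\emph{Row 6.} For $x=(1,1,1,0,\dots)$ we get $y=(\kappa,\kappa-d,\kappa,0,\dots)$. So $d=0$.

\emph{Rows 7 and 8.} For $(so(9),spin(7))$ take $x=(1,1,1,1)$. Then $y_1=\kappa$, and the mean of $y_2,y_3,y_4$ is $\kappa-d$. So $d\ge0$.

For $m\ge2$ take $x=(2,1,\dots,1,\pm1)$. Then $y_m=|y_{p+1}|=\kappa$, and the mean of the middle coordinates is $\kappa-d$. So $d=0$.

For $(so(8),g_2)$ take $x=e_1$. Then $y_2+y_3=0$, so dominance forces $y_4=0$. This says that the blocks $\R(e_1\pm e_4)$ have equal coefficients. By triality all three coefficients are equal.

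\emph{Row 4.} Let $x\in C_i$. Up to a multiple of $\zeta_i$, the vector $y$ has coordinates $\kappa x_j$ for odd $j$ and $(\kappa-d)x_j$ for even $j$. Suppose $x_j=x_{j+1}$ and $x_l=x_{l+1}$ with $j$ odd and $l$ even. Then
\begin{equation}\label{walls}
dx_j+t'\ge0,\qquad -dx_l-t'\ge0,
\end{equation}
where $t'$ is $t_i$ multiplied by a nonzero constant. So $d(x_j-x_l)\ge0$.

For the fundamental weights $\omega_k$ the signs of $\la\omega_k,\zeta_i\ra$ alternate. So $C_i$ contains a positive combination of $\omega_k$ and $\omega_{k+1}$. Taking $k=2$ and $(j,l)=(1,4)$ gives $d\ge0$. If $n\ge3$, taking $k=3$ and $(j,l)=(5,2)$ gives $d=0$.

Let $n=2$ and $d>0$. For $x=(1,1,1,-1,-2)\in C_i$, the inequalities \eqref{walls} give $t'=-d$, so $t_i\ne0$. For any other $j\in J$, the component of $y$ in $\g_j$ is dominant and orthogonal to $C_j$. So it is zero, because nonzero dominant vectors of a simple algebra have positive inner product. Now \eqref{phi} gives $c_i=0$ on $V_0$.

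\emph{Row 5.} Here the representation \eqref{form} may have to be changed. Let $\nu$ be the second block. If $\aaa_\nu=0$, we put $d=0$.

Choose $\xi\in\p$ with $B=0$ in all ideals of row 5, and with $A'\ne0$ in all those where $\aaa_\nu\ne0$. Put $x=\xi_+$, so that $x[\g_i]=(a,0,\dots,0)$ with $a>0$. Let $L$ be the set of blocks $\nu'$ with $\aaa_{\nu'}=\aaa_\nu$. By Step 2, they are second blocks in row 5 or blocks of non-special ideals. On $\aaa$ we have $|P_{\nu'}x'|^2=\rho_{\nu'}|x'[\aaa_\nu]|^2$, with $\rho_{\nu'}>0$ and $\sum_L\rho_{\nu'}=1$. Put
$$
\tilde\kappa_{\nu'}=\la y,P_{\nu'}x\ra/|P_{\nu'}x|^2,\qquad \nu'\in L.
$$
Since $x[\aaa_\nu]=\sum_LP_{\nu'}x$ and $\la y,x[\aaa_\nu]\ra=\kappa_\nu|x[\aaa_\nu]|^2$, we get $\sum_L\tilde\kappa_{\nu'}\rho_{\nu'}=\kappa_\nu$. So replacing $\kappa_{\nu'}$ by $\tilde\kappa_{\nu'}$ for $\nu'\in L$ does not change $q$.

For a non-special ideal, $\tilde\kappa_{\nu'}\ge0$, because $P_{\nu'}x$ and $y$ are dominant. For an ideal of row 5 the new coefficient is $(y_1-y_2)/a$, while $\kappa=(y_1+y_2)/a$. So the new $d=2y_2/a$ lies in $[0,\kappa]$. We do this for every such set $L$.

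\smallskip
{\bf Step 4.} \emph{Condition} (C). Fix $v\in V$ and $\xi\in\p$ with $v(\xi)=v$. Add to $\xi$ a large multiple of the vector $\eta$ from Step 1. Then change the components in the spaces $\fr m_i$, which does not affect $v$. In rows 1--3 make them zero. In row 4 make $\xi_i$ conjugate to a non-negative multiple of $\omega_1$ or $\omega_{2n}$, which is possible by Step 1. Put $x=\xi_+$.

Indices with $d_i\ne0$ have $c_i'=0$ and do not contribute to (C). By \eqref{phi}, it suffices to prove \eqref{ti} for the other $i\in J$.

Let $i\in J\setminus J_0$. The projection of $y$ to $\fr b_i$ is dominant and equals $\kappa_i\,x[\g_i]+(t_i-\kappa_ic_i)\zeta_i$. In row 1 the block $A'$ has eigenvalues on both sides of $a$, so $x_m=x_{m+1}=\dots=x_{n+1}$. In row 4 we have $x_2=x_3=x_4$. In both cases $x$ is orthogonal to two simple roots on which $\zeta_i$ has opposite signs. Hence $t_i=\kappa_ic_i$.

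Let $i\in J_0$. Then $x[\g_i]=x(u,s)$ with all $u_j=|s|$. The projection of $y$ to the span of the $h_j$ and $z'$ is $x(\kappa_iu,s')$, where $s'=t_i/|z'|$. Fix a sign. The roots with the values $(u_j\pm s)/2$, $j=1,\dots,r$, are positive, and their sum lies in this span. In row 1 this is seen directly. In rows 2 and 3 it holds because the sum is invariant under the Weyl group of $\fr l$. Pairing the sum with $y$, we get $\kappa_i|s|\pm s'\ge0$. Thus $|t_i|\le\kappa_i|c_i|$.
\end{proof}

\begin{remark}
A $\delta$-homogeneous Riemannian manifold is the product of a Euclidean space and a compact manifold that is $G$-$\delta$-homogeneous for its connected isometry group $G$ \cite{BN}. So Theorem \ref{main} describes all $\delta$-homogeneous Riemannian manifolds. Condition (C) amounts to finitely many linear inequalities, since both sides are bilinear on each product of cones where the $c_i$ and $c_i'$ keep their signs.
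\end{remark}

\section{On simple groups and complex Stiefel manifolds}

For $H\subset L\subset G$, let $\mu_{x_1,x_2}$ be the metric equal to $x_1\la\cdot,\cdot\ra$ on the orthogonal complement of the Lie algebra of $L$, and to $x_2\la\cdot,\cdot\ra$ on the rest of $\p$.

\begin{corollary}\label{simple}
Let $G$ be simple. Up to coverings, the $G$-$\delta$-homogeneous metrics that are not $G$-normal are exactly the metrics $\mu_{x_1,x_2}$ with $x_1<x_2\le\rho x_1$ on the following spaces.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}
\hline
$G/H$&$L$&$\rho$\\ \hline
$SU(m+n)/SU(m)\times SU(n)$, $n>m\ge1$&$S(U(m)\times U(n))$&$2n/(m+n)$\\
$SO(2n)/SU(n)$, $n\ge5$ odd&$U(n)$&$n/(n-1)$\\
$E_6/Spin(10)$&$Spin(10)\cdot U(1)$&$4/3$\\
$SU(5)/Sp(2)\cdot U(1)$&$S(U(4)\times U(1))$&$2$\\
$Sp(n+1)/Sp(n)$, $n\ge1$&$Sp(n)\times Sp(1)$&$2$\\
$Sp(n+1)/Sp(n)\cdot U(1)$, $n\ge1$&$Sp(n)\times Sp(1)$&$2$\\
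$Spin(9)/Spin(7)$&$Spin(8)$&$4$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
Here $V=V_0$ has dimension at most one, and $\Phi=\varphi c^2$. If $V\neq0$, conditions (A) and (C) give $0\le\varphi\le\kappa$ when the index lies in $J_0$, and $\varphi=\kappa$ otherwise. This yields the first three lines, with $\rho=1/(1-\theta)$. The other lines come from (B), where $(su(5),sp(2))$ requires $V=0$.
\end{proof}

The sixth line is the main result of \cite{BN} for $n=1$, and that of \cite{BNN} for all $n$. The spheres are those of \cite{Ber,BN2}. The first line with $m\ge2$ and the next three lines appear to be new.

A non-simple group gives further examples. Let $N=m+n$ with $n>m\ge1$, and let $|\xi|^2=-\tr\xi^2$ on $u(N)$. For $\varphi<1/m$, consider the metric $\mu_\varphi$ on the Stiefel manifold $M=U(N)/U(n)$ with the cometric $|\xi|^2-\varphi|\tr\xi|^2$.

\begin{theorem}\label{stiefel}
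The metric $\mu_\varphi$ is $U(N)$-$\delta$-homogeneous if and only if $\varphi\le1/(2m)$. If $m\ge3$ and $1/N<\varphi\le1/(2m)$, then the compact simply connected $\delta$-homogeneous manifold $(M,\mu_\varphi)$ is indecomposable, is not normal homogeneous with respect to any group, and is not weakly symmetric.
\end{theorem}

\begin{proof}
The ideal $su(N)$ is in row 1, and $V_0=0$. On $\p$ we have $c^2=\frac{n-m}{2mN}|\tr\xi|^2$ and $|\xi_{\fr z}|^2=\frac1N|\tr\xi|^2$. So $\kappa=1$ and $\Phi=(\frac1{2m}-\varphi)|\tr\xi|^2$. The first assertion follows from Theorem \ref{main}.

Now let $m\geq3$ and $1/N<\varphi\le1/(2m)$. The right action of $U(m)$ is isometric. The off-diagonal block is an irreducible $U(n)\times U(m)$-module of multiplicity one in $\p$. So it is tangent to one de Rham factor. It generates $su(N)$, so $M$ is indecomposable. Since $M$ is $2n$-connected and $\pi_{2n+1}(M)\ne0$, while $\dim M>2n+1$, it is neither a Lie group nor a sphere.

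Put $\widehat\Lambda\xi=\xi-\varphi(\tr\xi)I$. The invariant form $\la\widehat\Lambda^{-1}\cdot,\cdot\ra$ on $u(N)$ is nondegenerate and negative on the center. The orthogonal complement of $\h$ with respect to it is $\fr m=\widehat\Lambda\p$, and its restriction to $\fr m$ defines $\mu_\varphi$. So $\mu_\varphi$ is naturally reductive, with transvection algebra $\fr m+[\fr m,\fr m]=u(N)$.

By the theorem of C.~Olmos and S.~Reggiani \cite{OR}, the canonical connection of a compact naturally reductive space is unique, unless the space locally splits off a sphere or a compact Lie group with a bi-invariant metric. So any normal homogeneous presentation of $M$ has the same transvection algebra and the same $\fr m$. By B.~Kostant \cite{Ko56}, this algebra carries only one invariant form that extends the metric and makes $\fr m$ orthogonal to the isotropy algebra. For a normal presentation this form would be positive definite. Hence there is no such presentation.

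The uniqueness also shows that every isometry normalizes $su(N)$. So an isometry fixing the origin acts on the tangent space $su(N)\ominus su(n)$ by $X\mapsto uXu^{-1}$ or $X\mapsto u\bar Xu^{-1}$, where $u\in U(n)\times U(m)$. Choose $X$ such that $B^*B$ is diagonal with distinct entries and $A'=\sqrt{-1}\,T$, where $\tr T\ne0$ and $T_{12}T_{23}T_{31}\notin\R$.

A map of the first kind preserves $\tr T$, so it cannot send $X$ to $-X$. If a map of the second kind did so, the $U(m)$-component of $u$ would commute with $B^*B$. It would then be diagonal and would conjugate $\bar T$ to $T$. This forces $T_{12}T_{23}T_{31}\in\R$. So no isometry fixing the origin reverses $X$, and $M$ is not weakly symmetric.
\end{proof}

\begin{remark}
Question 2 of \cite{BNN} asks whether every compact simply connected indecomposable $\delta$-homogeneous manifold is normal homogeneous or weakly symmetric. By Theorem \ref{stiefel}, the answer is negative.
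\end{remark}

Theorem \ref{main} classifies the triples $(G,H,\mu)$. It does not say when two triples give isometric manifolds, and we leave this open.

\begin{question}
What are the full isometry groups of the metrics in Theorem \ref{main}?
\end{question}

\end{document}
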